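\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\LF}{{\bf L}}
\newcommand{\HH}{{\rm H}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Explicit Stillman Bounds for Sheaves and Complexes on Projective Space}
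\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erman, Sam and Snowden proved an analogue of Stillman's conjecture for
sheaves. Two adjacent columns of the cohomology table of a coherent sheaf on
$\PP^n$ bound its regularity, and confine it to a linear subspace of bounded
dimension, independently of $n$. Their proof uses topological Noetherianity
and gives no value for the bounds. Working with resolutions over an exterior
algebra, we give explicit bounds, valid over every field. They are polynomial
in the sum $N$ of the entries of the two columns, and doubly exponential in
the index $s$ of the highest cohomology group that occurs there.

The bound on the dimension of the support also holds for complexes in
nonnegative degrees. For these we show that the optimal bound is
$N^{2^{\Theta(s)}}$. For sheaves we show that the exponent of $N$ in the
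bound on the linear subspace must be at least $s$.
\end{abstract}

\section*{Introduction}

Let $k$ be a field, and let $\sF$ be a coherent sheaf on $\PP^n=\PP^n_k$, or
more generally a bounded complex of coherent sheaves. The $c$-th
\emph{column} of the cohomology table of $\sF$ consists of the numbers
$h^i(\sF(c-i))$. Their sum
$$
\gamma^c(\sF)=\sum_i h^i(\sF(c-i))
$$
is the rank of the $c$-th term of the Tate resolution of $\sF$ [EFS03].
We call $\sF$ \emph{$(N,s)$-bounded} if
\begin{enumerate}
\item $\gamma^0(\sF)+\gamma^1(\sF)\le N$;
\item $\HH^i(\sF(-i))=\HH^i(\sF(1-i))=0$ for $i>s$;
\item the cohomology sheaves $\sH^i(\sF)$ vanish for $i<0$.
\end{enumerate}
For a sheaf the last condition is automatic, and any two adjacent columns can
be moved to positions $0$ and $1$ by a twist. The number $n$ does not enter
the definition.

Stillman's conjecture, proved by Ananyan and Hochster [AH20], bounds the
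projective dimension of a homogeneous ideal in terms of the number and the
degrees of its generators. Erman, Sam and Snowden [ESS21] found a counterpart
for sheaves. They showed that a sheaf with two prescribed adjacent columns is
the direct image of a sheaf on a linear subspace of bounded dimension, a
``small projective space'', and that such sheaves have only finitely many
cohomology tables. Their proof rests on Draisma's theorem [Dr19] that
polynomial functors are topologically Noetherian. It leaves open how large the
small projective space can be, and we know of no explicit bound in the
literature. Our main result supplies one.

\begin{theorem}[Main Theorem]\label{main}
Let $N\ge3$ and $s\ge0$, and set $\delta=(s+1)N^{2^s}$. Let $\sF$ be an
$(N,s)$-bounded complex on $\PP^n_k$.
\begin{itemize}
\item[(a)] The support of $\sF$ has dimension less than $\delta$.
\item[(b)] If $\sF$ is a sheaf, then it is the direct image of a sheaf on a
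linear subspace of dimension less than $N^2\delta^s$.
\item[(c)] If $\sF$ is a sheaf, then it is $sN\delta^s$-regular.
\end{itemize}
Each of the three bounds is at most $N^{2\cdot4^s}$.
\end{theorem}

\begin{corollary}\label{tables}
For fixed $N$ and $s$, the $(N,s)$-bounded complexes on all projective spaces
over all fields have only finitely many cohomology tables.
\end{corollary}

For sheaves this recovers the finiteness theorem of [ESS21] without the use of
[Dr19]. Boundedness results that start from one column were obtained earlier
by Brodmann, Jahangiri and Linh [BJL10]. They take the dimension as given, and
the dimension is what part (a) controls.

The double exponential in part (a) comes from counting the elements of a
Gr\"obner basis. The next result shows that, for complexes, no other method
could avoid it.

\begin{theorem}\label{sharp}
Let $s\ge1$ and $N\ge\max(2^{28},2s)$. Over any field there is an
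$(N,s)$-bounded complex whose support has dimension at least $N^{2^{s/8-3}}$.
\end{theorem}

For sheaves our lower bound is weaker.

\begin{theorem}\label{sheaf lower}
Let $s\ge1$ and $N\ge s+5$. Over any field there is an $(N,s)$-bounded sheaf
on a projective space of dimension greater than $\binom{N-4}{s}$ that is not
the direct image of a sheaf on a proper linear subspace.
\end{theorem}

Thus for fixed $s\ge 1$ the dimension of the small projective space grows
polynomially in $N$, with an exponent between $s$ and $2+s2^s$. We do not
determine this exponent.

The proof of Theorem \ref{main} has two ingredients:
\begin{enumerate}
\item Taking the direct image under a linear projection, we reduce to a
complex that is supported everywhere. The two columns then describe the
presentation of a module over the exterior algebra on which every linear form
has homology in low degree.
\item If there are too many variables, one of them is missing from the
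generators of the initial module in low degrees. That variable has no homology
in low degree.
\end{enumerate}
The second step adapts Caviglia's argument that a Stillman bound for the
regularity of ideals implies one for their projective dimension; see [MS13].

Section \ref{dictionary} recalls the Bernstein-Gel'fand-Gel'fand
correspondence and makes the reduction. Theorem \ref{main} is proved in the
two sections that follow. In Section \ref{compression} we prove Theorem
\ref{sharp} by a construction that replaces $R$ quadratic relations with
$O(\sqrt R)$ relations and raises the regularity by only a constant. The last
section contains the proof of Theorem \ref{sheaf lower}, and two examples
showing that the hypotheses of Theorem \ref{main} are needed.

\medbreak
\noindent{\bf Notation:}
We write $W=\HH^0(\sO_{\PP^n}(1))$ and $V=W^*$, with dual bases
$x_0,\dots,x_n$ and $e_0,\dots,e_n$. A nonzero $v\in V$ defines a point
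$[v]\in\PP^n$. The exterior algebra $E=\bigwedge V$ is graded with $V$ in
degree $+1$. All $E$-modules are finitely generated and graded, and
$M(a)_t=M_{a+t}$. The regularity of $M$ is
$$
\reg M=\max\{t-c\mid \Tor^E_c(M,k)_t\neq0\},
$$
and $\Omega M$ is its first syzygy module in a minimal free resolution.
Multiplication by $v\in V$ makes $M$ into a complex, and $\HH_t(M,v)$ denotes
its homology at $M_t$. For a complex of sheaves, $\HH^i$ means
hypercohomology.

\section{Exterior Modules and Linear Projection}\label{dictionary}

To an $E$-module $M$ we attach the complex $\LF(M)$ on $\PP^n$ with terms
$$
\LF(M)^p=(M_{-p})^*\otimes\sO(p)
$$
and differential $\sum_i e_i^*\otimes x_i$, where $e_i^*$ is the transpose of
multiplication by $e_i$. We use the following form of the correspondence of
[BGG78]; see also [EFS03].

\begin{theorem}\label{bgg}
The functor $\LF$ takes free modules to exact complexes. It induces an
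anti-equivalence from the category of $E$-modules and degree $0$ maps, modulo
the maps that factor through a free module, to the bounded derived category of
coherent sheaves on $\PP^n$. \qed
\end{theorem}

In particular every bounded complex is isomorphic in the derived category to
$\LF(M)$ for some $M$ without free summands. The next statement collects the
standard consequences that we need. Part (b) is the dual form of the
description of the Tate resolution in [EFS03].

\begin{proposition}\label{translate}
Let $M$ be an $E$-module without free summands, and set $\sF=\LF(M)$.
\begin{itemize}
\item[(a)] $\LF(\Omega M(1))\cong\sF(1)$.
\item[(b)] $\Tor_c^E(M,k)_t^*\cong\HH^{c-t}(\sF(t))$ for all $c\ge0$ and all $t$.
\item[(c)] The derived fiber of $\sF$ at $[v]$ has $p$-th cohomology
$\HH_{-p}(M,v)^*$.
\end{itemize}
\end{proposition}

\begin{proof}
The functor $\LF$ is exact and kills free modules, so
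$\LF(\Omega M)\cong\sF[1]$. The definition gives $\LF(M(1))\cong\sF(1)[-1]$,
and (a) follows.

The module $\Omega^cM$ has no free summand, so no nonzero map from it to
$k(-t)$ factors through a free module. Since $\LF(k(-t))=\sO(-t)[t]$, Theorem
\ref{bgg} gives
$$
\Tor^E_c(M,k)_t^*=\Hom_E(\Omega^cM,k(-t))_0=\Hom(\sO(-t)[t],\sF[c]).
$$
This is (b). Part (c) holds because $\LF(M)$ is a complex of vector bundles
whose fiber at $[v]$ is the dual of the complex $(M,v)$.
\end{proof}

Suppose now that $\sF=\LF(M)$ is $(N,s)$-bounded, and write
$\gamma^c=\gamma^c(\sF)$. By part (b), the module $M$ has a minimal
presentation $M=T/K$ in which
$$
\begin{array}{l}
T\hbox{ is free on }\gamma^0\hbox{ generators, of degrees in }[-s,0];\\[2pt]
K\hbox{ has }\gamma^1\hbox{ minimal generators, of degrees in }[1-s,1].
\end{array}
\leqno{(*)}
$$
It follows that
$$
\dim_k M_{-p}\le\gamma^0(n+1)^{s-p}\quad\hbox{for }0\le p\le s,
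\qquad M_{-p}=0\quad\hbox{for }p>s.\leqno{(**)}
$$

\medbreak
\noindent{\bf Reduction to Full Support}

Extending the field does not change the cohomology table or the dimension of
the support. For a sheaf $\sF$ it also does not change the rank of the
multiplication map $W\to\Hom(\sF,\sF(1))$, whose kernel defines the smallest
linear subspace carrying $\sF$. In proving Theorem \ref{main} and Corollary
\ref{tables} we may therefore assume that $k$ is infinite. We also assume that
$\sF\neq0$.

Let $d=\dim\supp\sF$, and choose $d+1$ linear forms with no common zero on
$\supp\sF$. They define an affine morphism $\pi:U\to\PP^d$ on an open set $U$
containing $\supp\sF$. We set $\sG=\pi_*(\sF|_U)$.

\begin{lemma}\label{project}
The complex $\sG$ has coherent cohomology sheaves, and its support is $\PP^d$.
It has the same cohomology table as $\sF$. If $\sF$ is $(N,s)$-bounded, or is
a sheaf, then the same is true of $\sG$.
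\end{lemma}

\begin{proof}
Since $\pi$ is affine, $\sH^i(\sG)=\pi_*\sH^i(\sF)$. The restriction of $\pi$
to $\supp\sF$ is finite, and hence surjective because the dimensions agree.
This gives the first assertion. Since $\pi^*\sO(1)=\sO(1)$, the projection
formula gives
$$
\HH^i(\PP^d,\sG(t))=\HH^i(U,\sF(t))=\HH^i(\PP^n,\sF(t)).
$$
The remaining assertions follow.
\end{proof}

\section{The Dimension of the Support}\label{dimension}

Let $M=T/K$ be as in $(*)$. A \emph{monomial} of $T$ is a basis element
multiplied by a product of distinct variables $e_i$. Give the variables and
the basis elements real weights that are linearly independent over $\QQ$, so
that distinct monomials have distinct weights. For $0\ne f\in T$ let $\ini(f)$
be the term of largest weight. The initial terms of the homogeneous elements
of $K$ span a submodule $\ini(K)$ with the same Hilbert function as $K$. The
monomials outside $\ini(K)$, the \emph{standard} monomials, form a basis
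of $M$.

The following count is a version of Buchberger's algorithm, which was carried
over to the exterior algebra in [AHH97].

\begin{lemma}\label{count}
Suppose that $\gamma^1\le N$ and $N\ge3$. Then $\ini(K)$ has at most
$N^{2^s}$ minimal monomial generators of degree $\le1$.
\end{lemma}

\begin{proof}
For $\ell\ge1$ let $g_\ell$ be the number of minimal monomial generators of
$\ini(K)$ of degree at most $\ell-s$. Each of them involves at most $\ell$
variables, because $T$ is generated in degrees $\ge-s$. Let $n_\ell$ be the
number of minimal generators of $K$ of degree exactly $\ell-s$. Since $K$
vanishes in degrees $\le-s$, we have $g_1=n_1$. We claim that
\begin{equation}\label{recursion}
g_{\ell+1}\le g_\ell+n_{\ell+1}+\binom{g_\ell}{2}+\ell g_\ell .
\end{equation}

Put $t=\ell-s$ and $g=g_\ell$. Let $m_1,\dots,m_g$ be the generators counted
by $g_\ell$, and choose homogeneous $f_a\in K$ with $\ini(f_a)=m_a$. Let $P$
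be the free module on symbols $\epsilon_a$, where $\epsilon_a$ has the degree
and the weight of $m_a$. Define $\phi,\mu:P\to T$ by $\phi(\epsilon_a)=f_a$
and $\mu(\epsilon_a)=m_a$. In degrees $\le t$ the image of $\phi$ is $K$ and
the image of $\mu$ is $\ini(K)$. Thus $\ker\phi$ and $\ker\mu$ have the same
dimension in each of these degrees.

The components of largest weight of the homogeneous elements of $\ker\phi$
span a submodule $P'\subset\ker\mu$ with the same Hilbert function as
$\ker\phi$. Hence $P'$ agrees with $\ker\mu$ in degrees $\le t$, and
$P'_{t+1}\supset V\cdot(\ker\mu)_t$. It follows that
$$
\dim\phi(P)_{t+1}-\dim\mu(P)_{t+1}=\dim(\ker\mu)_{t+1}-\dim P'_{t+1}
$$
is at most the number of minimal generators of $\ker\mu$.

The module $\ker\mu$ has two kinds of generators. The first are the elements
$e_i\epsilon_a$ such that $e_i$ occurs in $m_a$. The second are the least
common multiple relations, one for each pair $m_a,m_b$ lying on the same basis
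element of $T$. Together there are at most $\ell g+\binom g2$ of them.

Finally, $\phi(P)_{t+1}=V\cdot K_t$ has codimension $n_{\ell+1}$ in $K_{t+1}$,
and $g_{\ell+1}-g_\ell=\dim K_{t+1}-\dim\mu(P)_{t+1}$. This proves
\eqref{recursion}.

Set $G_\ell=g_\ell+\sum_{j>\ell}n_j$. Then $G_1=\gamma^1\le N$, and
\eqref{recursion} gives
$$
G_{\ell+1}\le \tfrac12\,G_\ell\,(G_\ell+2\ell+1).
$$
Since $N\ge3$ we have $2\ell+1\le N^{2^{\ell-1}}$, and induction yields
$G_\ell\le N^{2^{\ell-1}}$. Taking $\ell=s+1$ completes the proof.
\end{proof}

\begin{lemma}\label{missing}
If $e_i$ occurs in no minimal monomial generator of $\ini(K)$ of degree
$\le1$, then $\HH_t(M,e_i)=0$ for all $t\le0$.
\end{lemma}

\begin{proof}
Let $t\le0$, and represent an element of $M_t$ that is killed by $e_i$ as a
combination $f$ of standard monomials. Write $f=f'+e_if''$, where no term of
$f'$ involves $e_i$. Then $e_if'=e_if\in K$.

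Suppose that $f'\ne0$. Then $e_i\ini(f')=\ini(e_if')$ is a nonzero multiple of
a minimal generator of $\ini(K)$ of degree $\le1$. This generator does not
involve $e_i$, so it divides $\ini(f')$. But the terms of $f'$ are standard,
a contradiction. Thus $f=e_if''$, as required.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(a).}
By Lemma \ref{project} we may assume that $n=d$ and $\supp\sF=\PP^d$. Write
$\sF=\LF(M)$, with $M=T/K$ as in $(*)$.

Fix a variable $e_i$, and let $p$ be the largest index such that
$\sH^p(\sF)$ has nonzero stalk at $[e_i]$. By hypothesis $p\ge0$. The $p$-th
cohomology of the derived fiber of $\sF$ at this point is the fiber of
$\sH^p(\sF)$, which is nonzero by Nakayama's Lemma. So
$\HH_{-p}(M,e_i)\ne0$ by Proposition \ref{translate}(c).

Lemma \ref{missing} now shows that each of the $d+1$ variables occurs in a
minimal generator of $\ini(K)$ of degree $\le1$. Such a generator involves at
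most $s+1$ variables, so Lemma \ref{count} gives
$d+1\le(s+1)N^{2^s}=\delta$. \qed

\section{Linear Span and Regularity}\label{span}

In the next two Propositions $\sF$ is an $(N,s)$-bounded sheaf with support of
dimension $d$, and $\sG$ is the sheaf on $\PP^d$ given by Lemma \ref{project}.
We write $\sG\cong\LF(M)$, where $M$ is a module without free summands over
the exterior algebra on $d+1$ variables.

\begin{proposition}\label{span bound}
The sheaf $\sF$ is the direct image of a sheaf on a linear subspace of
dimension less than $\gamma^0\gamma^1(d+1)^s$.
\end{proposition}

\begin{proof}
Multiplication by a linear form on $\PP^n$ is a map $\sF\to\sF(1)$. Taking
direct images we get a linear map
$$
W\to\Hom_{\PP^d}(\sG,\sG(1)).
$$
The functor $\pi_*$ is faithful, so the forms in the kernel annihilate $\sF$.
Thus $\sF$ is a sheaf on the linear subspace that they define, and the
dimension of this subspace is less than $\dim\Hom(\sG,\sG(1))$.

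By Theorem \ref{bgg} and Proposition \ref{translate}(a), the space
$\Hom(\sG,\sG(1))$ is a quotient of $\Hom(\Omega M(1),M)_0$. By $(*)$ the
module $\Omega M(1)$ has $\gamma^1$ generators, all of degree $\le0$. By
$(**)$ each component of $M$ of degree $\le0$ has dimension at most
$\gamma^0(d+1)^s$. The bound follows.
\end{proof}

\begin{proposition}\label{reg bound}
The sheaf $\sF$ is $s\gamma^0(d+1)^s$-regular.
\end{proposition}

\begin{proof}
It suffices to prove this for $\sG$, and we may assume $d\ge1$. Write
$\sL^p=\LF(M)^p$ and $\sZ^p=\ker(\sL^p\to\sL^{p+1})$. The complex $\LF(M)$
ends with $\sL^s=\sZ^s$, and it is exact except in degree $0$. Thus we have
exact sequences
$$
0\to\sZ^{p-1}\to\sL^{p-1}\to\sZ^p\to0\qquad(1\le p\le s).
$$
By descending induction, $\sZ^p$ is a subbundle of $\sL^p$ for
$0\le p\le s$.

Let $p\ge1$, and suppose that $\sZ^p$ is $m$-regular with $m\ge0$. We claim
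that $\sZ^{p-1}$ is $(m+(d+1)D)$-regular, where $D=\rank\sZ^p$. If $D=0$
this holds because $\sL^{p-1}$ is $0$-regular, so assume $D>0$.

The differential $\sL^{p-1}\to\sL^p$ is a matrix of linear forms of constant
rank $D$. Its $D\times D$ minors have no common zero. The ideal they generate
therefore contains a regular sequence of $d+1$ forms of degree $D$, and hence
all forms of degree $(d+1)(D-1)+1$. A section of $\sZ^p(t)$ lies in the span
of the columns of the matrix over the function field. By Cramer's rule, its
product with any $D\times D$ minor is a polynomial combination of the
columns. Since $\bigoplus_{t\ge m}\HH^0(\sZ^p(t))$ is generated in degree $m$,
we conclude that
$$
\HH^0(\sL^{p-1}(t))\to\HH^0(\sZ^p(t))
\quad\hbox{is surjective for }t\ge m+(d+1)(D-1)+1.
$$
The long exact sequence now shows that $\sZ^{p-1}$ is
$(m+(d+1)(D-1)+2)$-regular. As $d\ge1$, this proves the claim.

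By $(**)$ we have $D\le\gamma^0(d+1)^{s-1}$ at each of the $s$ steps, and
$\sZ^s$ is $0$-regular. Hence $\sZ^0$ is $s\gamma^0(d+1)^s$-regular. In the
finite exact sequence
$$
\cdots\to\sL^{-2}\to\sL^{-1}\to\sZ^0\to\sG\to0
$$
the term $\sL^{-p}$ is $p$-regular, so the same bound holds for $\sG$.
\end{proof}

\noindent{\it Completion of the proof of Theorem \ref{main}.}
We have $d+1\le\delta$ by part (a), so Propositions \ref{span bound} and
\ref{reg bound} give (b) and (c). For the last sentence, note that
$s+1\le N^s$ and $s\le2^s-1$. These give $\delta\le N^{2^{s+1}}$ and
$\delta^s\le N^{2\cdot4^s-2^{s+1}}$, while $N^2$ and $sN$ are both at most
$N^{2^{s+1}}$. \qed

\medbreak
\noindent{\it Proof of Corollary \ref{tables}.}
By Lemma \ref{project} and Theorem \ref{main}(a) we need only consider
$\sF=\LF(M)$ on $\PP^d$ with $d<\delta$. If $d=0$, all twists of $\sF$ have
the same cohomology, which is given by column $0$. Suppose that $d\ge1$.

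The module $M$ has dimension at most $N2^{d+1}$ and lives in degrees
$[-s,d+1]$. So the numbers $h^i(\sF(t))$ with $-s\le t\le0$ admit only
finitely many possibilities. Let $S=k[x_0,\dots,x_d]$, and consider the
complex of free $S$-modules $C=\bigoplus_t\HH^0(\LF(M)(t))$, formed termwise.
For $t\ge1$ the terms of $\LF(M)(t)$ have only $\HH^0$, and for $t<-s$ they
have only $\HH^d$. By Serre duality, the rest of the table is given by the
Hilbert functions of the cohomology of $C$ and of $\Hom_S(C,S)$.

These are determined by the terms of $C$ together with the Hilbert functions
of the cokernels of its differentials and their transposes. The matrices
involved have linear entries and bounded size. Generic freeness and Noetherian
induction, applied to the cokernel of the universal such matrix over $\ZZ$,
show that only finitely many Hilbert functions occur. \qed

\section{Compressing Relations; Proof of Theorem \ref{sharp}}
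\label{compression}

We say that a module $M$ over an exterior algebra has \emph{full support} if
$\LF(M)$ is supported on the whole projective space. By Proposition
\ref{translate}(c) this means that, over the algebraic closure of $k$, the
complex $(M,v)$ is not exact for any $v\ne0$. Since the support is closed, it
is enough to check this for $v$ in a dense set.

The construction below stores many forms as the coefficients of a single form,
and recovers them by multiplying into a socle. This device appears in
McCullough's ideals of large projective dimension [Mc11]. Here we arrange that
the auxiliary algebra is itself defined by quadrics, so that the construction
can be repeated. We also add a term $g$ to the form, which keeps the
regularity under control.

\begin{proposition}\label{compress}
Let $A$ be an exterior algebra, and let $Q=A/\mathfrak a$ have full support
and regularity at most $r$, where $r\ge1$. Suppose that $\mathfrak a$ is
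generated by at most $b^4$ quadrics and $a$ further forms. Then there are an
exterior algebra $E\supset A$ and a cyclic $E$-module $M$ such that
\begin{itemize}
\item[(a)] $M$ is defined by at most $\binom{8b+9}{2}$ quadrics and $a+1$
further forms;
\item[(b)] $\reg M\le r+8$;
\item[(c)] $M$ has full support.
\end{itemize}
\end{proposition}

\begin{proof}
Adding zeros if necessary, we index the quadrics as $p_\alpha$ with
$\alpha\in\{1,\dots,b\}^4$. We call the other generators $q_1,\dots,q_a$.

\smallskip\noindent{\it The auxiliary algebra.}
Let $X$ be a vector space with a basis of $8b+9$ new variables
$$
y_{i\lambda},\ y'_{i\lambda}\quad(1\le i\le4,\ 1\le\lambda\le b),
\qquad u_1,\dots,u_4,\qquad t_1,\dots,t_5 .
$$
Let $C$ be the quotient of $\bigwedge X$ by all quadrics of the forms
$$
y_{i\lambda}y_{i\mu},\quad y'_{i\lambda}y'_{i\mu},\quad
y_{i\lambda}y'_{i\mu}\ \ (\lambda\ne\mu),\quad
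y_{i\lambda}y'_{i\lambda}-y_{i1}y'_{i1},
$$
$$
u_iu_j,\quad u_iy_{i\lambda},\quad u_iy'_{j\lambda},\quad t_ly'_{j\lambda}.
$$
Write $y_\beta$ for a product of variables $y_{i\lambda}$ with at most one
factor for each $i$. We call $\beta$ \emph{complete} if there are four
factors, and \emph{partial} otherwise. Complete indices correspond to elements
of $\{1,\dots,b\}^4$.

Let $D\subset C$ be the ideal generated by the $y'_{i\lambda}$, and set
$\overline C=C/D$. The algebra $\overline C$ is defined by monomials. It has a
basis consisting of the elements $\tau y_\beta$ and $\tau u_iy_\beta$, where
$\tau$ is a monomial in the $t_l$, and where in the second case $y_\beta$ has
no factor $y_{i\lambda}$. In particular $\overline C$ vanishes in degrees
$>9$.

The algebra $C$ is graded by total degree in the $u_i$ and $t_l$. Its
component of degree $0$ for this grading is a tensor product of four algebras
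with Hilbert function $(1,2b,1)$, and this component contains $D$. Thus $D$
vanishes in degrees $>8$. Moreover
$$
z=\prod_{i=1}^4y_{i1}y'_{i1}
$$
is a nonzero element of $D_8$ that is killed by $X$.

\smallskip\noindent{\it The module.}
Let $E=\bigwedge X\otimes A$, the graded tensor product. Set
$$
g=t_1\cdots t_5\,(u_1+\cdots+u_4),\qquad
h_\alpha=y'_{1\alpha_1}\cdots y'_{4\alpha_4},\qquad
f=g-\sum_\alpha h_\alpha p_\alpha .
$$
The form $f$ has degree $6$. Let $I\subset C\otimes A$ be the ideal generated
by $f,zq_1,\dots,zq_a$, and let $M=(C\otimes A)/I$. Part (a) is clear.

In $C\otimes A$ the element $f$ is killed by all the $y'_{i\lambda}$, $u_i$
and $t_l$. So the ideal it generates is $\sum_\beta y_\beta fA$. If $\beta$ is
complete, then $y_\beta g=0$, while $y_\beta h_\alpha$ is $\pm z$ for
$\alpha=\beta$ and is $0$ otherwise. In this case $y_\beta f=\pm zp_\beta$.
It follows that
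$$
I=z\mathfrak a+\sum_{\beta\ {\rm partial}}y_\beta fA .
$$
If $\beta$ is partial, the image of $y_\beta f$ in $\overline C\otimes A$ is
$y_\beta g$. The basis of $\overline C$ given above shows that these elements
$y_\beta g$ are linearly independent over $k$. Hence
$$
I\cap(D\otimes A)=z\mathfrak a,
$$
and the image of $I$ in $\overline C\otimes A$ is $g\overline C\otimes A$.
Thus $M$ has a filtration by $E$-submodules whose successive quotients,
starting from the smallest submodule, are
$$
z\otimes Q,\qquad (D/kz)\otimes A,\qquad(\overline C/g\overline C)\otimes A .
$$
The last two modules are in turn filtered by copies of $(E/XE)(-j)$ with
$j\le9$.

\smallskip\noindent{\it Regularity and support.}
The $\bigwedge X$-module $k$ has a linear free resolution. Tensoring it with
$A$ shows that $\reg E/XE=0$. Tensoring it with the minimal free resolution of
$Q$ shows that $\reg(z\otimes Q)\le r+8$. Hence
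$\reg M\le\max(9,r+8)=r+8$, which is (b).

For (c) we may assume that $k$ is algebraically closed. Let $v=x+w$, where
$x\in X$ and $w$ is a nonzero linear form of $A$. On $E/XE=A$ the element $v$
acts as $w$, and so has no homology. By the filtration, $(M,v)$ has the same
homology as $(z\otimes Q,v)$. Up to a shift of degrees this is the homology of
$(Q,w)$, which is nonzero. Such $v$ are dense, so $M$ has full support.
\end{proof}

\noindent{\it Proof of Theorem \ref{sharp}.}
For an integer $m\ge1$, take $b=8m$ in Proposition \ref{compress}. Then
$$
b^4=4096\,m^4\qquad\hbox{and}\qquad
\binom{8b+9}{2}=2048m^2+544m+36\le4096\,m^2 .
$$
So one application replaces $4096\,m^4$ quadrics by $4096\,m^2$ quadrics and
one further form.

Set $j=\lfloor(s-1)/8\rfloor$ and $c=\lfloor\sqrt{N/8192}\rfloor$. Since
$N\ge2^{28}$, we have $c\ge N^{1/4}$. Let $A$ be the exterior algebra on
$64\,c^{2^j}$ variables, and let $Q$ be its quotient by all quadrics. Then $Q$
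is defined by at most $4096\,c^{2^{j+1}}$ quadrics. It has regularity at most
$1$ because it vanishes in degrees $>1$. It has full support because
$\HH_1(Q,w)\neq0$ for every $w\ne0$.

Apply Proposition \ref{compress} $j$ times, with
$m=c^{2^{j-1}},\dots,c^2,c$. We obtain a cyclic module $M$ with full support,
over an exterior algebra on at least $64\,c^{2^j}$ variables. It has at most
$4096\,c^2+j\le N-1$ relations, and $\reg M\le8j+1\le s$. Since $M$ is cyclic
and not free, it has no free summand.

Let $\sF=\LF(M(s))$. The module $M(s)$ has one generator, of degree $-s$, and
its relations have degrees $>-s$. By Proposition \ref{translate}(b), the
complex $\sF$ satisfies the first two conditions for $(N,s)$-boundedness.
Since $\reg M(s)\le0$, the same Proposition gives $\HH^i(\sF(t))=0$ for $i<0$
and $t\gg0$. Hence $\sH^i(\sF)=0$ for $i<0$. Finally,
$$
\dim\supp\sF\ge64\,c^{2^j}-1\ge N^{2^{j-2}}\ge N^{2^{s/8-3}},
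$$
as claimed. \qed

\section{Examples}

\begin{example}[\bf A sheaf with large linear span]
We prove Theorem \ref{sheaf lower}. The plan is to find a vector bundle with
two small columns and large rank, and then to thicken it at one point.

Set $b=N-s-4\ge1$, and let
$$
\nu:\PP^b\times\PP^s\to\PP^{b+s}
$$
be the multiplication of binary forms. This map is finite and flat of degree
$\rho=\binom{b+s}{s}$, and $\nu^*\sO(1)=\sO(1,1)$. Thus $\sG=\nu_*\sO(s,-2)$
is a vector bundle of rank $\rho$. It is one of the supernatural bundles
constructed in [ES09]. By the K\"unneth formula, the nonzero groups
$\HH^i(\sG(t))$ are the following:
$$
\begin{array}{c|c|c|c}
i&t&\hbox{column}&\hbox{dimension}\\\hline
b+s&t\le-b-s-1&\le-1&\\
s&-s&0&s+1\\
s&1-s&1&b+1\\
0&t\ge2&\ge2&
\end{array}
$$

Embed $\PP^{b+s}$ in $\PP^{b+s+\rho}$ as the zero locus of new coordinates
$y_1,\dots,y_\rho$. Projection to $\PP^{b+s}$ identifies the complement of the
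center of projection with the total space of $\sO(1)^\rho$. So a coherent
sheaf $\sG'$ on $\PP^{b+s}$, together with commuting nilpotent maps
$y_\alpha:\sG'\to\sG'(1)$, defines a coherent sheaf on $\PP^{b+s+\rho}$ with
the same cohomology table as $\sG'$.

Choose a rational point $p\in\PP^{b+s}$ and take $\sG'=\sG\oplus\sO_p$. Let
the $y_\alpha$ be zero on $\sO_p$, and let them act on $\sG$ through a basis
of the $\rho$-dimensional space $\Hom(\sG,\sO_p(1))$. The resulting sheaf
$\sF$ has $\gamma^0=s+2$ and $\gamma^1=b+2$, and is $(N,s)$-bounded.

Suppose that a linear form $\ell+\sum c_\alpha y_\alpha$ annihilates $\sF$,
where $\ell$ is a form in the old coordinates. Its action on the quotient
$\sG$ of $\sF$ shows that $\ell=0$. Then the $c_\alpha$ vanish by the choice
of the $y_\alpha$. Thus $\sF$ does not come from a proper linear subspace of
$\PP^{b+s+\rho}$. Since $\rho=\binom{N-4}{s}$, this proves Theorem
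\ref{sheaf lower}. \qed
\end{example}

\begin{example}[\bf Complexes need not come from a small subspace]
Let $n$ be even, let $p\in\PP^n$ be a rational point, and choose a
nondegenerate element
$$
\omega\in\textstyle\bigwedge^2T_p\PP^n=\Ext^2(\sO_p,\sO_p).
$$
It defines a complex $\sF$ with $\sH^0(\sF)=\sH^1(\sF)=\sO_p$; cones of this
kind were used by Iyengar and Walker [IW18]. The complex $\sF$ is
$(4,1)$-bounded. If it is the direct image of a complex on a linear subspace
$P$, then $\omega\in\bigwedge^2T_pP$, and so $P=\PP^n$. Thus Theorem
\ref{main}(b) does not extend to complexes.
\end{example}

\begin{example}[\bf Cohomology in negative degrees]
Let $k$ be algebraically closed, let $\dim V$ be even, and let
$\omega\in\bigwedge^2V$ be nondegenerate. McCullough [Mc13] used the modules
$M=E/(\omega)$ to show that there is no Stillman bound for regularity over
exterior algebras. The complex $\sF=\LF(M(1))$ satisfies the first two
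conditions for $(3,1)$-boundedness. It is nonzero because $M$ is not free, and
its support is invariant under the symplectic group. So the support is all of
$\PP^n$, and Theorem \ref{main}(a) fails if the third condition is dropped.
\end{example}

The construction of Section \ref{compression} does not in general produce
sheaves. If $\LF(M)$ is a sheaf, then $\HH_t(M,v)=0$ for all $v\ne0$ and all
$t<0$, whereas the auxiliary algebra $C$ has many zero divisors in low degree.
We have not been able to modify the construction to meet this condition, and
the following remains open.

\begin{question}
Is the exponent of $N$ in the optimal bound for Theorem \ref{main}(b)
exponential in $s$, as it is for the dimension of complexes, or is it
polynomial in $s$?
\end{question}

\end{document}
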